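\documentclass[smallextended]{svjour3}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\ND}{\mathrm{ND}}
\newcommand{\NS}{\mathrm{NS}}

\begin{document}

\title{Bell non-locality and Kochen-Specker contextuality: How many parties does it take to connect them?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known ways of turning Kochen-Specker (KS) contextuality into Bell non-locality either apply to special scenarios or change the behavior. We study which Bell experiments reproduce a given KS scenario when each KS measurement is a fixed function of the outcomes of several parties with fixed settings. Suppose that every two incompatible measurements ask some party for different settings. We show that a single classical map then sends the local polytope onto the non-contextual polytope, the non-signaling polytope onto the non-disturbing polytope, and the quantum Bell behaviors onto all finite-dimensional quantum KS behaviors, up to arbitrarily little white noise. Thus $n$ measurements never require more than $n$ parties with two settings each. If the graph of compatibility has no clique separator, the condition is also necessary, and it determines the least number of parties. This number is three for the pentagon and the hexagon, and five for the Peres-Mermin square. We also classify the scenarios in which it suffices to give each measurement to a single party. The smallest failures have five measurements and include a bipartite one, which answers a question of Xu and Cabello.
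\end{abstract}

\section{Introduction}
\label{Sec:1}

Bell non-locality \cite{Bell64,CHSH69} and Kochen-Specker (KS) contextuality \cite{KS67,KCBS08,BCGKL22} both mean that the statistics of compatible measurements are not the marginals of one probability distribution. They differ in why the measurements are compatible. In a Bell test the reason is spatial separation, so the graph of compatibility is complete multipartite \cite{AB11}. In a KS test the measurements are ideal and the graph is arbitrary.

Cabello \cite{CabelloMap} collected the connections between the two notions in a map. Every Bell scenario is a KS scenario. In the opposite direction the map has three entries. For complete multipartite graphs the notions coincide. For other graphs the measurements can still be distributed among parties, but this adds commutation relations and may lower quantum values \cite{XC17}. Finally, in the tradition of Refs.~\cite{Stairs83,HR83}, any contextual set of measurements can be enlarged and used on a maximally entangled state \cite{Cabello21}. The result is non-local, but it is a different behavior.

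Later work has left this gap open. Wright and Farkas \cite{WF23} found an invertible map between bipartite Bell scenarios and scenarios of preparation contextuality, which is a different notion. Porto et al.\ \cite{PRTC23} proved that no events of a Bell scenario attain the quantum maximum of an odd cycle of exclusivity of length five or more. This suggests that some quantum contextuality has no Bell counterpart, and it raises three questions:
\begin{itemize}
\item[(I)] Given a KS scenario, is there a Bell scenario that reproduces all its quantum behaviors through a map taking local behaviors to non-contextual ones?
\item[(II)] Which Bell scenarios do so, and how many parties are needed?
\item[(III)] When is it enough to give each measurement to one party?
\end{itemize}
Questions (I) and (II) develop the first question of Ref.~\cite{CabelloMap} as far as it concerns behaviors. Question (III) contains the problem, posed by Xu and Cabello \cite{XC17}, of finding the simplest graphs, and bipartite ones, with a gap between sequential and spatial correlations. We answer (I) affirmatively up to arbitrarily little noise, (II) for all graphs without clique separators, and (III) for all graphs.

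Sections~\ref{Sec:1.1}--\ref{Sec:1.3} give the definitions and the main theorem. Section~\ref{Sec:2} treats the direction from Bell to KS. In Sect.~\ref{Sec:3.1} we find an obstruction to the opposite direction, and in Sect.~\ref{Sec:3.2} we use it to answer (III). In Sect.~\ref{Sec:3.3} we reproduce arbitrary KS scenarios, and in Sect.~\ref{Sec:3.4} we count the parties. Section~\ref{Sec:4} gives the resulting map and some open problems.

\subsection{Bell scenarios}
\label{Sec:1.1}

A Bell scenario has finitely many parties, settings, and outcomes. A behavior $q$ gives a distribution of the outcomes for each joint setting. It is non-signaling, $q\in\NS$, if the marginal of every set of parties depends only on their settings. It is local, $q\in L$, if it is a mixture of behaviors in which each outcome is a function of the local setting. It is quantum, $q\in Q_B$, if it results from local measurements on a tensor product of finite-dimensional systems. By Neumark's theorem these measurements can be taken to be projection-valued measures (PVMs).

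\subsection{KS scenarios}
\label{Sec:1.2}

A KS scenario is a graph of compatibility $G$ on a set $V=\{1,\ldots,n\}$ of measurements, where $v$ has outcomes in $\mathbb{Z}_{k_v}$, $k_v\ge2$. We write $N(v)$ for the neighbors of $v$, and $I(v)$ for the other vertices different from $v$. A context is a clique, that is, a set of pairwise adjacent vertices.

A behavior $p$ consists of a distribution $p_C$ for each context $C$, with consistent marginals. Behaviors form the non-disturbing polytope $\ND$. Those that are marginals of one distribution on all outcomes form the non-contextual polytope $\NC$. White noise is the behavior $p_0$ whose distributions are all uniform. Distances between behaviors are taken in the maximum norm.

A \emph{realization} of $p$ is a unit vector $\psi$ and PVMs $\{P_{v,a}\}_a$, commuting for adjacent vertices, such that
\begin{equation}
p_C(a)=\langle\psi|\prod_{v\in C}P_{v,a_v}|\psi\rangle .
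\end{equation}
The quantum set $Q$ consists of the behaviors with a finite-dimensional realization. Requiring that non-adjacent measurements fail to commute would not change $Q$ \cite{XC19}.

A \emph{clique separator} is a clique, possibly empty, whose removal leaves a disconnected graph. Every graph is obtained by gluing graphs without clique separators along cliques \cite{Tarjan85}. A behavior is non-contextual if and only if it is so on each piece, since two distributions that agree on their common variables have a joint extension. Graphs without clique separators are therefore the irreducible KS scenarios.

\subsection{Layouts}
\label{Sec:1.3}

A \emph{layout} assigns to each $v\in V$ a non-empty set $S_v$ of parties and a setting $x_v(j)$ for each $j\in S_v$. Two measurements $v,w$ \emph{conflict} if $x_v(j)\ne x_w(j)$ for some $j\in S_v\cap S_w$. We require that adjacent measurements never conflict.

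A \emph{readout} consists of finite outcome sets for the parties and, for each $v$, a function $f_v$ from the outcomes of the parties in $S_v$ to $\mathbb{Z}_{k_v}$. To measure $v$, one uses the settings $x_v$ and applies $f_v$. Neither depends on the context. The settings for the members of a context fit into one joint setting, so a readout defines a linear map $F:\NS\to\ND$. Such maps are the deterministic, non-adaptive simulations of the resource theory of contextuality \cite{ABKM19,BKM21}; see also Ref.~\cite{ACTA18}.

We call a layout \emph{faithful} if for every $\varepsilon\in(0,1)$ it has a readout such that
\begin{equation}
\label{faithful}
F(L)=\NC,\qquad F(\NS)=\ND,\qquad (1-\varepsilon)Q+\varepsilon p_0\subseteq F(Q_B)\subseteq Q .
\end{equation}

\begin{theorem}
\label{main}
Consider any KS scenario and any layout for it.
\begin{itemize}
\item[(a)] If every two non-adjacent measurements conflict, the layout is faithful.
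\item[(b)] Suppose that $G$ has no clique separator and that two non-adjacent measurements do not conflict. Then some $p^*\in Q$ has a neighborhood that meets $F(Q_B)$ for no readout. In particular, the layout is not faithful.
\end{itemize}
\end{theorem}

Under (\ref{faithful}), every KS non-contextuality inequality $\beta(p)\le b$ gives a Bell inequality $\beta(F(q))\le b$. The two have the same classical maximum, and the non-signaling maximum of the second equals the non-disturbing maximum of the first. Their quantum suprema differ by $O(\varepsilon)$. One map $F$ does this for all inequalities at once.

\section{Every layout maps Bell behaviors to KS behaviors of the same kind}
\label{Sec:2}

The following extends the observation \cite{CabelloMap} that every quantum Bell behavior can be produced by ideal measurements.

\begin{lemma}
\label{easy}
For every layout and readout, $F(L)\subseteq\NC$. If $q\in Q_B$, then $F(q)$ has a finite-dimensional realization in which every two non-conflicting measurements commute. In particular, $F(Q_B)\subseteq Q$.
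\end{lemma}

\begin{proof}
A deterministic local behavior fixes the arguments of every $f_v$, and hence an outcome for every $v$. This proves the first claim. For $q\in Q_B$, let $\{E^j_{o|x}\}_o$ be the PVM of party $j$ for setting $x$, and put
\begin{equation}
P_{v,a}=\sum_{o:\,f_v(o)=a}\ \prod_{j\in S_v}E^j_{o_j|x_v(j)} .
\end{equation}
These are PVMs. If $v$ and $w$ do not conflict, any two of their factors belong to different parties or to the same local PVM, so they commute. In every context the PVMs give the probabilities $F(q)$. \qed
\end{proof}

\section{Connections from KS contextuality to Bell non-locality}
\label{Sec:3}

\subsection{What is lost when two incompatible measurements commute}
\label{Sec:3.1}

Hardy's paradox does not occur for maximally entangled states \cite{Hardy93}, for which every local projective measurement can be predicted from afar. We show that one predictable measurement already destroys it.

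Let $A$ be a vertex, and let $K$ be a connected component of the graph induced on $I(A)$. All neighbors of $K$ outside $K$ lie in $N(A)$. Call $(A,K)$ a \emph{Hardy pair} if two of these neighbors, $B$ and $B'$, are non-adjacent. Choose $D_1,D_2\in K$ adjacent to $B$ and $B'$, respectively, and define
\begin{align}
\sigma_1&=\sqrt{p(A=1,B'\ne1)},\qquad \sigma_2=\sqrt{p(B=1,D_1\ne1)},\nonumber\\
\sigma_3&=\sqrt{p(B'=1,D_2=1)},\qquad
\Delta=\sum_{DD'}\sqrt{p(\text{exactly one of $D,D'$ is $1$})},
\end{align}
where the sum runs over the edges inside $K$. Put $\sigma(p)=\sigma_1+\sigma_2+\sigma_3+\Delta$.

\begin{lemma}
\label{hardy}
Let $(A,K)$ be a Hardy pair. If $p$ has a realization, of any dimension, in which $A$ commutes with some $D\in K$, then
\begin{equation}
\label{hi}
p(A=1,B=1)\le4\sigma(p).
\end{equation}
However, there is $p^*\in Q$ with $\sigma(p^*)=0$ and $p^*(A=1,B=1)=1/12$.
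\end{lemma}

\begin{proof}
Denote by the name of each vertex its projector for outcome $1$, and put $\phi=D\psi$. The term of $\Delta$ for an edge is the distance between the images of $\psi$ under its two projectors. Since $K$ is connected, $\|\phi-D_i\psi\|\le\Delta$ for $i=1,2$. Hence
\begin{equation}
\|B(\psi-\phi)\|\le\sigma_2+\Delta,\qquad \|B'\phi\|\le\sigma_3+\Delta .
\end{equation}
Since $A$ commutes with $D$,
\begin{equation}
\|A\phi\|^2=\langle A\psi|\phi\rangle=\langle(1-B')A\psi|\phi\rangle+\langle A\psi|B'\phi\rangle\le\sigma_1+\sigma_3+\Delta\le\sigma .
\end{equation}
Since $A$ commutes with $B$,
\begin{equation}
\|AB\psi\|\le\|AB(\psi-\phi)\|+\|BA\phi\|\le\sigma+\sqrt\sigma .
\end{equation}
For $\sigma\le1$, squaring gives (\ref{hi}). For $\sigma>1$, (\ref{hi}) is trivial.

For $p^*$, take $\psi=(|00\rangle+|01\rangle+|10\rangle)/\sqrt3$ and $|-\rangle=(|0\rangle-|1\rangle)/\sqrt2$. Put
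\begin{equation}
A=|-\rangle\langle-|\otimes1,\qquad B=1\otimes|-\rangle\langle-|,\qquad B'=1\otimes|1\rangle\langle1|,
\end{equation}
and assign $|1\rangle\langle1|\otimes1$ to every vertex of $K$. The complementary projectors correspond to outcome $0$, and all remaining vertices always give $0$. Only non-adjacent vertices fail to commute. All terms of $\sigma$ vanish, and $|\langle--|\psi\rangle|^2=1/12$. \qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}(b).}
Let $A$ and $D$ be non-adjacent and non-conflicting, and let $K$ be the component of $I(A)$ containing $D$. The neighbors of $K$ outside $K$ separate $A$ from $D$, so they do not form a clique. Thus $(A,K)$ is a Hardy pair. By Lemmas~\ref{easy} and \ref{hardy}, every element of $F(Q_B)$ satisfies (\ref{hi}), whatever the readout. By continuity, (\ref{hi}) fails in a neighborhood of $p^*$. \qed

\subsection{KS scenarios whose measurements can be given to single parties}
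\label{Sec:3.2}

The layouts of Refs.~\cite{CabelloMap,XC17} are \emph{distributions}. In a distribution, $V$ is partitioned into independent sets, one for each party. Each measurement is a separate setting of its party, and $f_v$ is the identity. Call two vertices \emph{twins} if they have the same neighbors.

\begin{theorem}
\label{single}
For every KS scenario, the following are equivalent:
\begin{itemize}
\item[(i)] Some distribution satisfies $F(Q_B)=Q$.
\item[(ii)] Every $p\in Q$ is a limit of mixtures of behaviors obtained from quantum Bell behaviors through distributions, which may differ from term to term.
\item[(iii)] $G$ has no induced cycle of length five or more, and opposite vertices of every induced square are twins.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails. We claim that there is a Hardy pair $(A,K)$ such that $K$ contains an edge $DD'$. If $G$ has a long induced cycle, take $A$ on it, let $B,B'$ be its neighbors on the cycle, and let $K$ contain the rest of the cycle. Otherwise there are an induced square $A,B,D,B'$ and a vertex $D'$ adjacent to $D$ but not to $A$, and we let $K$ contain $D$ and $D'$.

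In any distribution, $D$ and $D'$ belong to different parties, so at least one of them commutes with $A$. Hence (\ref{hi}) holds for every distribution. As $\sigma$ is concave and continuous, (\ref{hi}) survives mixtures and limits. But $p^*$ violates it, so (ii) fails.

Now assume (iii). Classes of twins are independent sets, and between two classes either all edges are present or none is. Let $H$ be the graph induced on one representative of each class. By (iii), $H$ is chordal, that is, it has no induced cycle of length four or more.

Call a class \emph{large} if it has at least two members. The neighbors in $H$ of a large class are pairwise adjacent. Otherwise, two of them and two members of the class would form a square violating (iii). Consequently, adjacent large classes have the same closed neighborhood in $H$. The large classes thus fall into groups $M_1,\ldots,M_r$ with no edges between different groups. The closed neighborhood of each class in $M_i$ is a clique $M_i\cup C_i$, where $C_i$ lies in the set $S$ of vertices without twins.

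Give each class to its own party, and let $p\in Q$ have a finite-dimensional realization. We use two known results.
\begin{itemize}
\item On a chordal graph every behavior is non-contextual \cite{Vorobev62,XC19}. So there is a distribution $\pi$ of the outcomes $s$ of $S$ that agrees with $p$ on all contexts in $S$.
\item In finite dimension, families of PVMs that commute with one another produce a behavior in $Q_B$. This is Tsirelson's theorem \cite{SW08,DLTW08}.
\end{itemize}
Let all parties share $s$, drawn from $\pi$. Those holding a vertex of $S$ output its value. Those in $M_i$ use the quantum Bell behavior of their original PVMs in the normalized state proportional to $\prod_{v\in C_i}P_{v,s_v}\psi$. This vector is non-zero when $\pi(s)>0$. Different groups act independently given $s$.

Every maximal context either lies in $S$ or consists of some $C_i$ and one vertex from each class in $M_i$. In the first case the statistics agree with $p$ by the choice of $\pi$. In the second, they are $p_{C_i}$ times the correct conditional distribution. Together with Lemma~\ref{easy}, this proves (i). \qed
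\end{proof}

When (iii) fails, $p^*$ lies outside a closed convex set containing all distributed behaviors. Some linear expression, possibly with one-body terms, then has a larger quantum value in the KS scenario than in any distribution. This is the gap sought in Ref.~\cite{XC17}.

The smallest graphs with a gap have five vertices. They are the pentagon, and the square with a fifth vertex joined to one corner, to two adjacent corners, or to three corners. The square with a pendant vertex is bipartite, and two outcomes per measurement suffice.

In fact, \emph{a connected bipartite graph has a gap unless it is a tree or complete bipartite}. Indeed, if it satisfies (iii) and has a cycle, then it has an induced square, and hence two adjacent large classes. Any further neighbor of either class would create a triangle. In particular, the hexagon has a gap, although its tight non-contextuality inequalities have the same quantum maxima in both settings \cite{AQB13}.

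\subsection{Arbitrary KS scenarios}
\label{Sec:3.3}

We now prove Theorem~\ref{main}(a). Fix a realization on $\mathbb{C}^d$ and put $U_v=\sum_a\omega_v^aP_{v,a}$, with $\omega_v=e^{2\pi i/k_v}$. We first encode the system so that $U_v$ acts on a register of its own and only reads the registers of $I(v)$. We then spread the registers over the parties and make all measurements local.

The encoding hides the state behind random unitary frames, one for each subset of $V$. Random frames are familiar from covariant quantum codes \cite{HNPS21}. Zielonka's theorem \cite{Zielonka87}, which distributes an automaton with commuting actions over local processes, is a classical and irreversible analogue.

\begin{lemma}
\label{code}
For every $\eta>0$ there are Hilbert spaces $\mathcal{R}_v$, finite PVMs $\{\Pi_{v,y_v}\}$ on them, an isometry $J:\mathbb{C}^d\to(\bigotimes_v\mathcal{R}_v)\otimes\mathbb{C}^d$, and operators
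\begin{equation}
\label{ctrl}
T_v=\sum_{y=(y_w)_{w\in I(v)}}T_v^{(y)}\otimes\bigotimes_{w\in I(v)}\Pi_{w,y_w},
\end{equation}
such that each $T_v^{(y)}$ is a unitary on $\mathcal{R}_v$ with $(T_v^{(y)})^{k_v}=1$, and $\|T_vJ-JU_v\|\le\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: frames.} For $X\subseteq V$, let $\Gamma_X$ be the closed subgroup of $U(d)$ generated by $\{U_v:v\in X\}$. It is compact, and $\Gamma_\emptyset=\{1\}$. A \emph{link} is a pair $e=(X,v)$ with $v\notin X$. It leads from $X$ to $X\cup\{v\}$, and has direction $v$ and level $|X|$. Let $E$ be the set of links, and $E_v$ the set of the $2^{n-1}$ links of direction $v$.

Given $h=(h_X)_X$ with $h_X\in\Gamma_X$, put $c_{X,v}=h_X^{-1}h_{X\cup\{v\}}$. Let $h^v$ be obtained from $h$ by replacing $h_X$ with $U_vh_X$ for all $X\ni v$. This replacement leaves $c_e$ unchanged for $e\notin E_v$. For $e=(X,v)$ it changes $c_e$ into $t_ec_e$, where $t_e=h_X^{-1}U_vh_X$.

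For $g\in\Omega=U(d)^E$ and $Y\subseteq X$, let $g[Y,X]$ be the product, from left to right, of the entries of $g$ along the path from $Y$ to $X$ that adds the elements of $X\setminus Y$ in increasing order. Then $c[Y,X]=h_Y^{-1}h_X$. For $e=(X,v)$, choose $Y=X\cap N(v)$. As $h_Y$ commutes with $U_v$,
\begin{equation}
\label{read}
t_e=c[Y,X]^{-1}\,U_v\,c[Y,X].
\end{equation}
This path uses only links with direction in $I(v)$ and level less than $|X|$.

\emph{Step 2: blurring.} Let $\nu_\delta$ be the normalized restriction of Haar measure to $\{z\in U(d):\|z-1\|\le\delta\}$. Put $\delta_{n-1}=\eta/(12n)$. For $\ell=n-1,\ldots,1$, choose $0<\delta_{\ell-1}\le\delta_\ell$ so small that
\begin{equation}
\label{shift}
\|s\nu_{\delta_\ell}-\nu_{\delta_\ell}\|_1\le2^{-n-1}\eta^2
\quad\text{whenever}\quad\|s-1\|\le4n\delta_{\ell-1}.
\end{equation}
Here $s\nu$ is the left translate of $\nu$. The choice is possible because translation is continuous in $L^1$.

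Draw each $h_X$ from the Haar measure of $\Gamma_X$, and, for each link $e$ of level $\ell$, draw $z_e$ from $\nu_{\delta_\ell}$, all independently. Put $g_e=c_ez_e$. The random element $g\in\Omega$ has a density $\mu$ with respect to Haar measure.

\emph{Step 3: the operators.} Let $\mathcal{R}_v=L^2(U(d)^{E_v})$, so that $\bigotimes_v\mathcal{R}_v=L^2(\Omega)$. Partition $U(d)$ into finitely many Borel cells of diameter at most $\delta_0$, and choose a point in each. Let $\bar g$ be $g$ with every entry replaced by the point of its cell. Let $\Pi_{w,y_w}$ be multiplication by the indicator that the entries in $E_w$ lie in the cells listed by $y_w$.

For $e=(X,v)$, define $\bar t_e(g)$ by (\ref{read}) with $\bar g$ in place of $c$. Let $\tau_v:\Omega\to\Omega$ replace $g_e$ by $\bar t_e(g)g_e$ for all $e\in E_v$, leaving the other entries unchanged. Each $\bar t_e$ is conjugate to $U_v$ and depends only on $(y_w)_{w\in I(v)}$. Therefore $\tau_v$ preserves Haar measure, $\tau_v^{k_v}$ is the identity, and $T_v\Phi=\Phi\circ\tau_v^{-1}$ has the form (\ref{ctrl}).

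Let $e$ have level $\ell\ge1$. Along the path in (\ref{read}), the entries of $\bar g$ and $c$ differ by at most $\delta_0+\delta_{\ell-1}\le2\delta_{\ell-1}$. Hence
\begin{equation}
\label{terr}
\|\bar t_e(g)-t_e\|\le4n\delta_{\ell-1}.
\end{equation}
At level $0$, $\bar t_e=t_e=U_v$.

\emph{Step 4: $\mu$ is almost invariant.} Let $g'$ be built from $h^v$ and the same $z$. Since $U_v\in\Gamma_X$ for $X\ni v$, the families $h^v$ and $h$ have the same law. So $g'$ also has density $\mu$.

Condition on $h$ and on the $z_e$ with $e\notin E_v$. This fixes $\bar t_e$ for all $e\in E_v$. Outside $E_v$, the entries of $\tau_v(g)$ and $g'$ are fixed and equal. Inside $E_v$ they are independent, and are given by $\bar t_ec_ez_e$ and $t_ec_ez_e$, respectively. Apply (\ref{shift}) and (\ref{terr}) with $s=c_e^{-1}t_e^{-1}\bar t_ec_e$. Summing over $E_v$ and averaging over the conditioning gives $\|\mu\circ\tau_v^{-1}-\mu\|_1\le\eta^2/4$. Since $|\sqrt a-\sqrt b|^2\le|a-b|$ and $\tau_v$ preserves Haar measure,
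\begin{equation}
\label{hell}
\|\sqrt{\mu\circ\tau_v}-\sqrt\mu\|_2\le\eta/2 .
\end{equation}

\emph{Step 5: the isometry.} Put $R(g)=g[\emptyset,V]$ and
\begin{equation}
(J\varphi)(g)=\sqrt{\mu(g)}\,R(g)^{-1}\varphi .
\end{equation}
This is an isometry. Almost surely, $R(g)$ is within $n\delta_{n-1}$ of $h_V$, and $R(g')$ is within $n\delta_{n-1}$ of $U_vh_V$. The path from $\emptyset$ to $V$ has one link of direction $v$, so $R(\tau_vg)$ is within $4n\delta_{n-1}$ of $R(g')$ by (\ref{terr}). Thus, for $\mu$-almost every $g$,
\begin{equation}
\label{frame}
\|R(\tau_vg)^{-1}U_v-R(g)^{-1}\|=\|R(\tau_vg)-U_vR(g)\|\le6n\delta_{n-1}=\eta/2 .
\end{equation}
The value of $T_v^{-1}JU_v\varphi-J\varphi$ at $g$ is
\begin{equation*}
\big(\sqrt{\mu(\tau_vg)}-\sqrt{\mu(g)}\big)R(\tau_vg)^{-1}U_v\varphi
+\sqrt{\mu(g)}\big(R(\tau_vg)^{-1}U_v-R(g)^{-1}\big)\varphi .
\end{equation*}
By (\ref{hell}) and (\ref{frame}), its $L^2$ norm is at most $\eta\|\varphi\|$. \qed
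\end{proof}

The second ingredient is known. It goes back to Vaidman \cite{Vaidman03}.

\begin{lemma}
\label{inst}
Any measurement with finitely many outcomes on $m$ finite-dimensional systems can be implemented, to any accuracy in diamond norm, by local measurements on the systems and on a shared finite-dimensional ancillary state, followed by a function of the outcomes.
\end{lemma}

\begin{proof}
For $m=2$ this is the theorem of Beigi and K\"onig \cite{BK11}, based on port-based teleportation \cite{IH08}. For $m>2$, apply it to the first system and the union of the others. Place the second half of the ancillary state with system $2$, and implement the required measurement on the last $m-1$ systems by induction. The errors add. \qed
\end{proof}

\begin{lemma}
\label{approx}
Suppose that all non-adjacent measurements conflict. For every $p\in Q$ and $\delta>0$, there are a readout and $q\in Q_B$ with $\|F(q)-p\|\le\delta$.
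\end{lemma}

\begin{proof}
Introduce a \emph{site} $\{v\}$ for each vertex and a site $\{v,w\}$ for each non-adjacent pair, as in the matrix models of Ref.~\cite{CC21}. Let $\Sigma_v$ be the set of sites containing $v$. Adjacent vertices have disjoint sets $\Sigma_v$.

Apply Lemma~\ref{code}. Put $\mathcal{R}_v$ at $\{v\}$, and the extra factor $\mathbb{C}^d$ at any site. The isometry
\begin{equation}
W_v=\sum_{y_v}\Pi_{v,y_v}\otimes\bigotimes_{w\in I(v)}|y_v\rangle_{v\to w}
\end{equation}
copies $y_v$ into new registers, and we put the register $v\to w$ at the site $\{v,w\}$. Define
\begin{equation}
T'_v=\sum_y\big(W_vT_v^{(y)}W_v^\dagger+1-W_vW_v^\dagger\big)\otimes\bigotimes_{w\in I(v)}|y_w\rangle\langle y_w|_{w\to v}.
\end{equation}
This is a unitary on $\Sigma_v$ with $(T'_v)^{k_v}=1$. With $W=\bigotimes_vW_v$ we have $T'_vW=WT_v$. Hence $J'=WJ$ satisfies $\|T'_vJ'-J'U_v\|\le\eta$.

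The spectral projectors $P'_{v,a}=k_v^{-1}\sum_{m=0}^{k_v-1}\omega_v^{-am}(T'_v)^m$ therefore satisfy $\|P'_{v,a}J'-J'P_{v,a}\|\le k_v\eta$. In the state $J'\psi$, they reproduce every probability of $p$ to within $\eta\sum_vk_v$.

Approximate $J'\psi$ by a unit vector in a tensor product of finite-dimensional subspaces of the sites, and compress the $P'_{v,a}$ to these subspaces. They become generalized measurements on $\Sigma_v$. Implement each of them by Lemma~\ref{inst}, with separate ancillas for different $v$. The measurements in a context act on disjoint sites, so their errors add, and the total error can be made smaller than $\delta$. Now each site has one local measurement for each of its vertices, and the outcome of $v$ is a function of the results obtained on $\Sigma_v$.

Finally, give the site $\{v\}$ to any party in $S_v$, and the site $\{v,w\}$ to a party at which $v$ and $w$ conflict. For setting $x$, party $j$ performs on each of its sites the measurement of the vertex $v$ of that site with $x_v(j)=x$, if there is one. There is never more than one. The settings $x_v$ therefore produce the results needed to compute the outcome of $v$. \qed
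\end{proof}

\noindent\emph{Proof of Theorem \ref{main}(a).}
We first construct a readout with $F_0(L)=\NC$ and $F_0(\NS)=\ND$. For setting $x$, party $j$ outputs a value $b_{j,v}\in\mathbb{Z}_{k_v}$ for each $v$ with $x_v(j)=x$, and $f_v=\sum_{j\in S_v}b_{j,v}$. Every deterministic assignment is obtained locally, so $F_0(L)=\NC$.

Let $p\in\ND$. For a joint setting, let $C$ be the set of vertices $v$ whose settings $x_v$ it contains. No two of them conflict, so $C$ is a context. Draw $a$ from $p_C$, and draw the $b_{j,v}$ uniformly subject to $f_v=a_v$ for $v\in C$. For any set of parties, the marginal is obtained by the same rule, using only those $v\in C$ for which $S_v$ lies in the set. It depends only on the settings of these parties. The behavior is thus non-signaling, and its image is $p$.

Next, all behaviors within some distance $r>0$ of $p_0$ are non-contextual. To see this, let $\mathcal{A}=\prod_v\mathbb{Z}_{k_v}$. For $s\in\mathcal{A}$ whose support is a context, let $\hat p(s)$ be the mean of $\prod_v\omega_v^{s_va_v}$ under $p$. Summing over these $s$, define
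\begin{equation}
m_p(a)=\frac1{|\mathcal{A}|}\sum_s\hat p(s)\prod_v\omega_v^{-s_va_v}.
\end{equation}
This real function has marginals $p_C$, by Fourier inversion (compare Ref.~\cite{AB11}). It is linear in $p$ and uniform for $p_0$, so it is non-negative near $p_0$. We take $r$ smaller than every probability of $p_0$.

Given $\varepsilon$, put $\delta=\varepsilon r$. Since $Q$ is bounded, Lemma~\ref{approx} gives finitely many readouts $F_1,\ldots,F_N$ and quantum behaviors $q_i$ such that every $p\in Q$ is within $\delta$ of some $p_i=F_i(q_i)$.

Combine $F_0,\ldots,F_N$ into one readout $F$ by tagging each local outcome with its index $i$. The function $f_v$ applies the function of $F_i$ if all its arguments have tag $i$, and gives $0$ otherwise. With a shared random tag, $F(Q_B)$ contains every mixture of elements of the sets $F_i(Q_B)$. With tag $0$ and Lemma~\ref{easy}, we get $F(L)=\NC$ and $F(\NS)=\ND$. For $p\in Q$ and $p_i$ within $\delta$ of it,
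\begin{equation}
(1-\varepsilon)p+\varepsilon p_0=(1-\varepsilon)p_i+\varepsilon\Big[p_0+\frac{1-\varepsilon}{\varepsilon}(p-p_i)\Big].
\end{equation}
The bracket is a behavior within $r$ of $p_0$, so it belongs to $\NC=F_0(L)\subseteq F_0(Q_B)$. The left-hand side is therefore in $F(Q_B)$. Lemma~\ref{easy} gives the last inclusion in (\ref{faithful}). \qed

\medskip
Finite dimension cannot be dropped from the definition of $Q$. There are bipartite behaviors with commuting realizations that are not limits of finite-dimensional ones \cite{JNVWY20}. Regarded as KS behaviors, they lie outside the closure of $Q$, which contains every $F(Q_B)$.

\subsection{The number of parties}
\label{Sec:3.4}

Let $\overline G$ be the complement of $G$. In what follows, subgraphs need not be induced.

\begin{corollary}
\label{count}
Every KS scenario with $n$ measurements has a faithful layout with $n$ parties and at most two settings each.

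Suppose that $G$ has no clique separator and no vertex adjacent to all the others. Then the least number of parties of a faithful layout is the least number of complete multipartite subgraphs of $\overline G$ that cover its edges. With two settings per party, the same holds for complete bipartite subgraphs.
\end{corollary}

\begin{proof}
For the first claim, take a party for each $v$, with setting $1$ used by $v$ and setting $0$ used by the vertices of $I(v)$. Exactly the non-adjacent pairs conflict.

For the second, group the vertices that use a given party according to their settings. The pairs that conflict at this party are the edges of a complete multipartite subgraph of $\overline G$, with one part for each setting. Conversely, a cover by such subgraphs defines a layout, since $\overline G$ has no isolated vertex. Now apply Theorem~\ref{main}. \qed
\end{proof}

\emph{The pentagon needs three parties.} Its complement is a pentagon, whose complete multipartite subgraphs have at most two edges. Three paths of length two cover it. Consider the inequality of Klyachko et al.\ \cite{KCBS08} for observables $M_i$ with values $\pm1$,
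\begin{equation}
\kappa=-\sum_{i\in\mathbb{Z}_5}\langle M_iM_{i+1}\rangle\le3 .
\end{equation}
It gives tripartite two-setting Bell inequalities with local bound $3$ whose quantum values approach the KS maximum $4\sqrt5-5\approx3.944$.

With two parties, some non-adjacent pair commutes, say $M_1$ and $M_3$. Then $-\langle M_1M_2\rangle-\langle M_2M_3\rangle\le1+\langle M_1M_3\rangle$. What remains is a Clauser-Horne-Shimony-Holt expression, and Tsirelson's bound \cite{Tsirelson80} gives $\kappa\le1+2\sqrt2\approx3.828$ for every readout.

\emph{The hexagon needs three parties}, although it is bipartite. Its complement is the triangular prism, with nine edges. The complete multipartite subgraphs of the prism are stars, triangles, and squares, all with at most four edges. Its three squares cover it.

\emph{The Peres-Mermin square} \cite{Peres90,Mermin90} \emph{needs five parties.} Here $G$ is the graph on a $3\times3$ array that joins entries in the same row or column. It has no clique separator and is isomorphic to its complement. It has $18$ edges and degree four. Adjacent vertices have one common neighbor, and non-adjacent vertices have two. So its complete multipartite subgraphs are again stars, triangles, and squares, with at most four edges, and at least five are needed. Five suffice: the star at $(1,1)$, the rectangles $\{2,3\}\times\{1,2\}$ and $\{2,3\}\times\{1,3\}$, and their transposes.

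Finally, if $\overline G$ is a perfect matching on $n\ge4$ vertices, then $n/2$ parties are needed. The general bound $n$ is thus optimal within a factor of two.

\section{The resulting map and its implications}
\label{Sec:4}

Table~\ref{Tab1} collects the connections from KS contextuality to Bell non-locality. We close with two consequences and with what remains open.

\begin{table}
\caption{What a Bell experiment retains of the quantum set of a KS scenario.}
\label{Tab1}
\begin{tabular}{p{3.9cm}p{3.5cm}p{3.5cm}}
\hline
Layout & Graph of compatibility & Quantum set\\
\hline
A suitable distribution & Satisfies Theorem~\ref{single}(iii) & All of it, exactly\\
Any distributions & Violates Theorem~\ref{single}(iii) & Part of it is lost\\
All incompatible pairs conflict & Arbitrary & All of it, up to arbitrarily little noise\\
Some incompatible pair does not conflict & No clique separator & Part of it is lost\\
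\hline
\end{tabular}
\end{table}

(A) Up to arbitrarily little noise, Bell non-locality is a universal resource for finite-dimensional quantum contextuality. Since $F$ is linear and maps $L$ into $\NC$, the non-local fraction of $q$ is at least the contextual fraction \cite{ABM17} of $F(q)$.

(B) Reference~\cite{CabelloMap} asks what becomes of absolute maximal contextuality \cite{ATC15} when it is converted into non-locality. Under the present conversion it survives. For any graph $G$, the expression $\sum_vp(v=1)-\sum_{vw}p(v=w=1)$, with the second sum over edges, has the independence number $\alpha(G)$ as its non-contextual maximum. Quantum theory attains the Lov\'asz number $\vartheta(G)$ \cite{CSW14}. We thus obtain $n$-party two-setting Bell inequalities with local bound $\alpha(G)$ and quantum value at least $\vartheta(G)-\delta$, for any $\delta>0$. This is consistent with Ref.~\cite{PRTC23}: our events are unions of Bell events, and their exclusivity is a property of the behavior rather than of the scenario.

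(C) Three problems remain. First, the numbers of outcomes and the dimensions in our construction grow as $\varepsilon\to0$. We do not know their optimal growth, or when $\varepsilon=0$ is possible. Second, we do not claim that tight inequalities are mapped to tight ones. Third, for graphs with clique separators, Theorem~\ref{main}(a) gives a sufficient condition for a layout to be faithful and Lemma~\ref{hardy} gives a necessary one, but we have not determined the exact condition.

\begin{thebibliography}{99}
\bibitem{Bell64} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{CHSH69} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{KS67} S. Kochen and E. P. Specker, J. Math. Mech. \textbf{17}, 59 (1967).
\bibitem{KCBS08} A. A. Klyachko, M. A. Can, S. Binicio\u{g}lu, and A. S. Shumovsky, Phys. Rev. Lett. \textbf{101}, 020403 (2008).
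\bibitem{BCGKL22} C. Budroni, A. Cabello, O. G\"uhne, M. Kleinmann, and J.-\AA. Larsson, Rev. Mod. Phys. \textbf{94}, 045007 (2022).
\bibitem{AB11} S. Abramsky and A. Brandenburger, New J. Phys. \textbf{13}, 113036 (2011).
\bibitem{CabelloMap} A. Cabello, Bell non-locality and Kochen-Specker contextuality: How are they connected?, Found. Phys. \textbf{51}, 61 (2021); arXiv:1904.05306.
\bibitem{XC17} Z.-P. Xu and A. Cabello, Quantum correlations with a gap between the sequential and spatial cases, arXiv:1706.10042.
\bibitem{Stairs83} A. Stairs, Philos. Sci. \textbf{50}, 578 (1983).
\bibitem{HR83} P. Heywood and M. L. G. Redhead, Found. Phys. \textbf{13}, 481 (1983).
\bibitem{Cabello21} A. Cabello, Converting contextuality into nonlocality, Phys. Rev. Lett. \textbf{127}, 070401 (2021).
\bibitem{WF23} V. J. Wright and M. Farkas, An invertible map between Bell non-local and contextuality scenarios, arXiv:2211.12550.
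\bibitem{PRTC23} L. E. A. Porto, R. Rabelo, M. Terra Cunha, and A. Cabello, The quantum maxima for the basic graphs of exclusivity are not reachable in Bell scenarios, arXiv:2305.19247.
\bibitem{XC19} Z.-P. Xu and A. Cabello, Necessary and sufficient condition for contextuality from incompatibility, arXiv:1805.02032.
\bibitem{Tarjan85} R. E. Tarjan, Discrete Math. \textbf{55}, 221 (1985).
\bibitem{ABKM19} S. Abramsky, R. S. Barbosa, M. Karvonen, and S. Mansfield, A comonadic view of simulation and quantum resources, in Proc. LICS (2019).
\bibitem{BKM21} R. S. Barbosa, M. Karvonen, and S. Mansfield, Closing Bell: Boxing black box simulations in the resource theory of contextuality, arXiv:2104.11241.
\bibitem{ACTA18} B. Amaral, A. Cabello, M. Terra Cunha, and L. Aolita, Noncontextual wirings, Phys. Rev. Lett. \textbf{120}, 130403 (2018).
\bibitem{Hardy93} L. Hardy, Phys. Rev. Lett. \textbf{71}, 1665 (1993).
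\bibitem{Vorobev62} N. N. Vorob'ev, Theory Probab. Appl. \textbf{7}, 147 (1962).
\bibitem{SW08} V. B. Scholz and R. F. Werner, Tsirelson's problem, arXiv:0812.4305.
\bibitem{DLTW08} A. C. Doherty, Y.-C. Liang, B. Toner, and S. Wehner, The quantum moment problem and bounds on entangled multi-prover games, arXiv:0803.4373.
\bibitem{AQB13} M. Ara\'ujo, M. T. Quintino, C. Budroni, M. Terra Cunha, and A. Cabello, Phys. Rev. A \textbf{88}, 022118 (2013).
\bibitem{HNPS21} P. Hayden, S. Nezami, S. Popescu, and G. Salton, PRX Quantum \textbf{2}, 010326 (2021).
\bibitem{Zielonka87} W. Zielonka, RAIRO Inform. Th\'eor. Appl. \textbf{21}, 99 (1987).
\bibitem{Vaidman03} L. Vaidman, Phys. Rev. Lett. \textbf{90}, 010402 (2003).
\bibitem{BK11} S. Beigi and R. K\"onig, New J. Phys. \textbf{13}, 093036 (2011); arXiv:1101.1065.
\bibitem{IH08} S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. \textbf{101}, 240501 (2008).
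\bibitem{CC21} I. Charlesworth and B. Collins, Matrix models for $\varepsilon$-free independence, Arch. Math. \textbf{116}, 585 (2021).
\bibitem{JNVWY20} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, MIP$^*$=RE, arXiv:2001.04383.
\bibitem{Tsirelson80} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
\bibitem{Peres90} A. Peres, Phys. Lett. A \textbf{151}, 107 (1990).
\bibitem{Mermin90} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 3373 (1990).
\bibitem{ABM17} S. Abramsky, R. S. Barbosa, and S. Mansfield, Phys. Rev. Lett. \textbf{119}, 050504 (2017).
\bibitem{ATC15} B. Amaral, M. Terra Cunha, and A. Cabello, Phys. Rev. A \textbf{92}, 062125 (2015).
\bibitem{CSW14} A. Cabello, S. Severini, and A. Winter, Phys. Rev. Lett. \textbf{112}, 040401 (2014).
\end{thebibliography}

\end{document}
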